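\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\ham}{ham}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\uni}{uni}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ev}{Ev}

\title{Colourings, even subgraphs, and the reconstruction of
invariants from the $\N$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\N$-matrix of a graph records how often its induced subgraphs occur
in one another, without saying what these subgraphs are. Thatte proved
that it determines the characteristic polynomial, the rank polynomial,
and the numbers of hamiltonian cycles, spanning trees, unicyclic
subgraphs and connected cycle covers. A short proof of the whole theorem
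is given. The vertex colourings of two graphs with the same matrix are
first matched with each other, and the invariants are then read off from
sums over colourings. Hamiltonian cycles, which come last in the
Tutte--Kocay method, are obtained first, as the connected even spanning
subgraphs with as many edges as vertices. No induction is needed. A
closed formula for the number of hamiltonian cycles is also derived.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Imagine that the induced subgraphs of a graph are hidden from us, and
that we are told only how many times each of them occurs in each of the
others. What can we still count? Thatte \cite{thatte2005} showed that we
can count spanning trees and hamiltonian cycles, and can compute the
characteristic and rank polynomials. In this paper we give a short,
self-contained proof of his main theorem, \cite[Theorem 3.12]{thatte2005},
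together with its companion on the rank polynomial,
\cite[Theorem 3.15]{thatte2005}. They appear below as
Theorems~\ref{thm-main} and~\ref{thm-rank}.

\subsection{Notation}

Graphs are finite and simple, and may have no vertices. A graph $G$ has
vertex set $VG$ and edge set $EG$, of sizes $v(G)$ and $e(G)$. We write
$n$ for $v(G)$, and $G_X$ for the subgraph induced by $X\subseteq VG$.
For $F\subseteq EG$, let $\comp(F)$ be the number of components of the
spanning subgraph $(VG,F)$, isolated vertices included. The set $F$ is
\emph{even} if every vertex has even degree in $(VG,F)$.

The number of cycles of length $r$ is $\psi_r(G)$. An edge is regarded
as a cycle of length 2, so $\psi_2(G)=e(G)$. We write $\ham(G)$ for the
number of hamiltonian cycles, $\tr(G)$ for the number of spanning trees,
and $\uni(G,r)$ for the number of connected spanning subgraphs with $n$
edges that contain a cycle of length $r\geq 3$. The characteristic
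polynomial of the adjacency matrix is $P(G;\lambda)$, and the rank
polynomial is
\[
R(G;x,y)=\sum_{F\subseteq EG}x^{n-\comp(F)}\,y^{|F|-n+\comp(F)}.
\]

\subsection{Ulam's conjecture and the $\N$-matrix}

Let $G$ have at least one edge, and let $\Lambda_1,\dots,\Lambda_I$ be
the isomorphism types of those induced subgraphs of $G$ that have an
edge. The matrix $\N(G)=(N_{ij})$ has as its $(i,j)$ entry the number of
vertex subsets of $\Lambda_i$ that induce a copy of $\Lambda_j$. Only the
entries are given, and not the graphs $\Lambda_i$.

Ulam's conjecture says that a graph on at least three vertices is
determined by its deck of vertex-deleted subgraphs. Tutte
\cite{tutte1979} proved that the deck determines $P$, $R$ and $\ham$, and
Kocay \cite{kocay1981} simplified the proof. By Kelly's lemma
\cite{kelly1957} the deck determines $\N(G)$, so Thatte's theorem implies
these results.

The proof in \cite{thatte2005} follows Kocay's plan. It counts
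disconnected spanning subgraphs, then spanning trees, then unicyclic
subgraphs for each cycle length below $n$. Hamiltonian cycles are what
remains when all of these have been subtracted. The steps need the cycle
counts of smaller graphs, so they have to be carried together through an
induction on $n$. The rank polynomial takes two more inductions, on
numbers of edges.

Two shorter routes to parts of the theorem are known. In
\cite{thatte-posets}, Thatte extended Kocay's lemma to abstract posets of
induced subgraphs, and used it to obtain the symmetric Tutte polynomial,
which determines $R$. In \cite{thatte2005} he remarked that $P$ can be
obtained by induction from the matrix of the complement and a theorem of
Hagos \cite{hagos2000}. That theorem rests on identities for walk
generating functions; see also Spier \cite{spier2025}.

\subsection{Colourings and even subgraphs}

Our proof rests on one observation: \emph{a connected spanning subgraph
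with $n$ edges is a hamiltonian cycle if and only if it is even}.
Evenness is detected by a sum over 2-colourings of the vertices, and
connectedness by a sum over $q$-colourings. Thus $\ham$ is found with no
prior knowledge of trees, unicyclic subgraphs or shorter cycles. The
other invariants then follow one at a time, and the inductions disappear.

The tools are not new. The two lemmas of Section~\ref{sec-match} are
bijective forms of \cite[Lemmas 2.4--2.6]{thatte2005} and
\cite[Lemma 2.7]{thatte-posets}, and we prove them in full. The identity
for even subgraphs is van der Waerden's \cite{vdw1941}. The use of $q$
colours to count components is due to Fortuin and Kasteleyn
\cite{fk1972}. Bj\"orklund, Husfeldt, Kaski and Koivisto \cite{bhkk2008}
combined it with inclusion--exclusion to compute the Tutte polynomial,
and our proof of Theorem~\ref{thm-rank} is in essence their computation.
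Bj\"orklund and Husfeldt \cite{bh2013} used vertex partitions to separate
hamiltonian cycles from other cycle covers. What we add is the use of
even subgraphs in place of the Tutte--Kocay elimination.

Sections~\ref{sec-match} and~\ref{sec-count} contain the entire proof.
Section~\ref{sec-formulae} is a supplement. It gives a closed formula for
$\ham(G)$, and a short proof of the theorem of \cite{thatte2005} on
complete polynomial decks.

\section{Kocay's lemma as a bijection}
\label{sec-match}

\begin{defn}
Write $G\sim H$ if $\N(G)=\N(H)$ for some orderings of the types, or if
$G$ and $H$ are edgeless graphs of the same order. An invariant is
\emph{$\N$-matrix reconstructible}, or just \emph{reconstructible}, if it
is constant on each class of the equivalence relation $\sim$.
\end{defn}

\begin{lem}
\label{lem-subsets}
If $G\sim H$, then $v(G)=v(H)$ and $e(G)=e(H)$, and there is a bijection
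$X\mapsto X'$ from the subsets of $VG$ to the subsets of $VH$ such that
$G_X\sim H_{X'}$ for all $X$.
\end{lem}

\begin{proof}
This is clear for edgeless graphs. Otherwise, order the indices of the
common matrix by putting $j\preceq i$ when $N_{ij}>0$. The least index,
say $1$, stands for $K_2$, and the greatest, say $I$, for the whole
graph. So $e(G)=N_{I1}=e(H)$. A longest chain has $v(G)-1$ members,
because orders increase strictly along a chain, and an edge can be grown
to $G$ one vertex at a time. So $v(G)=v(H)$.

The matrix $\N(\Lambda_i)$ is the principal submatrix on the indices
$j\preceq i$. Hence the $i$th type of $G$ is equivalent to the $i$th type
of $H$. Each is induced by $N_{Ii}$ subsets, and we pair these subsets
off. Paired subsets have equal sizes by the first paragraph. Therefore
$G$ and $H$ have equally many subsets of each size left over. These
induce edgeless graphs, and we pair them off by size.
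\end{proof}

In particular, if $f$ is reconstructible, then so is
$\sum_{|X|=r}f(G_X)$ for every $r$.

A \emph{$q$-colouring} of $G$ is a tuple $\kappa=(X_1,\dots,X_q)$ of
disjoint, possibly empty, sets with union $VG$. Adjacent vertices may
have the same colour.

\begin{lem}
\label{lem-tuples}
Let $G\sim H$ and $q\geq1$. There is a bijection
$(X_1,\dots,X_q)\mapsto(X_1',\dots,X_q')$ from the $q$-tuples of subsets
of $VG$ to the $q$-tuples of subsets of $VH$ such that
\[
G_{X_j}\sim H_{X_j'}\ \text{ for all } j,
\qquad\text{and}\qquad
\Bigl|\bigcup_j X_j\Bigr|=\Bigl|\bigcup_j X_j'\Bigr|.
\]
It restricts to a bijection $\kappa\mapsto\kappa'$ between the
$q$-colourings.
\end{lem}

\begin{proof}
Fix $\sim$-classes $\tau_1,\dots,\tau_q$. For any graph $G$, let $p(G)$
count the tuples with $G_{X_j}\in\tau_j$ for all $j$, and let $c(G)$
count those among them whose union is $VG$. The invariant $p$ is a
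product of $q$ counts, each reconstructible by Lemma~\ref{lem-subsets}.
By inclusion--exclusion,
\[
c(G)=\sum_{Y\subseteq VG}(-1)^{n-|Y|}\,p(G_Y),
\]
so $c$ is reconstructible. Hence so is $\sum_{|Y|=m}c(G_Y)$, the number
of tuples with the given classes whose union has size $m$. As this holds
for all $\tau_1,\dots,\tau_q$ and $m$, the bijection exists. Colourings
are the tuples with $\sum_j|X_j|=|\bigcup_jX_j|=n$, and this condition is
preserved.
\end{proof}

\section{Counting spanning subgraphs by colourings}
\label{sec-count}

\noindent{\bf An outline of the proof.}
For a colouring $\kappa=(X_1,\dots,X_q)$, let $G^\kappa$ be the spanning
subgraph formed by the edges whose ends have the same colour. It is the
disjoint union of the graphs $G_{X_j}$. We use two facts repeatedly.

\begin{itemize}
\item[(a)] If $f$ is reconstructible, and is additive or multiplicative
over disjoint unions, then $f(G^\kappa)=f(H^{\kappa'})$ whenever
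$G\sim H$. This is immediate from Lemma~\ref{lem-tuples}.
\item[(b)] A set $F\subseteq EG$ lies in $G^\kappa$ for exactly
$q^{\comp(F)}$ of the $q$-colourings, namely those that are constant on
each component of $(VG,F)$.
\end{itemize}

By (b), counting a family of edge sets in $G^\kappa$ and summing over
$\kappa$ gives a polynomial in $q$, in which the coefficient of $q^1$
counts the connected spanning members of the family. If (a) shows that
the sum is reconstructible for every positive integer $q$, then every
coefficient of the polynomial is reconstructible. We apply this to even
sets, to tuples of cycles, and to all edge sets.

\begin{lem}
\label{lem-even}
The polynomial $\Ev(G;y)=\sum_{F\text{ even}}y^{|F|}$ is reconstructible.
\end{lem}

\begin{proof}
Regard a 2-colouring $\kappa$ as a map $VG\to\{1,-1\}$. For
$F\subseteq EG$, the sum
$\sum_\kappa\prod_{uv\in F}\kappa(u)\kappa(v)
=\sum_\kappa\prod_u\kappa(u)^{\deg_F(u)}$ is $2^n$ if $F$ is even, and
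$0$ otherwise. Therefore
\begin{equation}
\label{eq-even}
\begin{split}
2^n\Ev(G;y)
&=\sum_\kappa\prod_{uv\in EG}\bigl(1+y\,\kappa(u)\kappa(v)\bigr)\\
&=\sum_\kappa(1+y)^{e(G^\kappa)}(1-y)^{e(G)-e(G^\kappa)}.
\end{split}
\end{equation}
The last sum is reconstructible by (a), applied to $f=e$.
\end{proof}

\begin{lem}
\label{lem-cycles}
The invariants $\ham(G)$ and $\psi_r(G)$, $r\geq2$, are reconstructible.
\end{lem}

\begin{proof}
A graph with $n\leq2$ is determined by $v$ and $e$, so let $n\geq3$.
Summing over $q$-colourings and using (b), we have
\begin{equation}
\label{eq-ham}
\sum_\kappa\Ev(G^\kappa;y)=\sum_{F\text{ even}}y^{|F|}\,q^{\comp(F)}.
\end{equation}
Since $\Ev$ is multiplicative, the left side is reconstructible by
Lemma~\ref{lem-even} and (a). The coefficient of $qy^n$ on the right
counts the connected even spanning subgraphs with $n$ edges. In such a
subgraph the $n$ degrees are positive and even and add up to $2n$, so all
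are equal to 2. This coefficient is therefore $\ham(G)$. Finally,
$\psi_2=e$, and $\psi_r(G)=\sum_{|X|=r}\ham(G_X)$ for $r\geq3$.
\end{proof}

The theorem involves three more invariants from \cite{thatte2005}.

\begin{defn}
For a sequence $A=(a_1,\dots,a_k)$ of integers $a_i\geq2$, let
$\con(A\to G)$ be the number of $k$-tuples of cycles of $G$, of
respective lengths $a_1,\dots,a_k$, whose union is a connected spanning
subgraph. For a list $\mathbf A=(A_1,\dots,A_l)$ of such sequences and a
sequence $B=(b_1,\dots,b_l)$ of integers $b_j\geq2$, let
\begin{align*}
Q_m(\mathbf A,B\to G)&=\sum_{\substack{S\subseteq VG\\|S|=m}}\
\prod_{j=1}^l\ \sum_{\substack{X\subseteq S\\|X|=b_j}}\con(A_j\to G_X),\\
T_m(\mathbf A,B\to G)&=
\sum_{\substack{X_1,\dots,X_l\subseteq VG\\
|X_j|=b_j,\ |\bigcup_jX_j|=m}}\ \prod_{j=1}^l\con(A_j\to G_{X_j}).
\end{align*}
\end{defn}

\begin{thm}
\label{thm-main}
The following invariants are $\N$-matrix reconstructible:
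\begin{enumerate}
\item $\ham(G)$, and $\con(A\to G)$ for every $A$;
\item $Q_m(\mathbf A,B\to G)$ and $T_m(\mathbf A,B\to G)$ for all
$\mathbf A$, $B$ and $m$;
\item $\tr(G)$, the numbers $\psi_r(G)$ and $\uni(G,r)$ for
$3\leq r\leq n$, and the characteristic polynomial $P(G;\lambda)$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $n\geq2$. Lemma~\ref{lem-cycles} gives $\ham$ and $\psi_r$.

1. Let $F_i$ range over the edge sets of the cycles of length $a_i$ in
$G$. By (b),
\begin{equation}
\label{eq-con}
\sum_\kappa\prod_{i=1}^k\psi_{a_i}(G^\kappa)
=\sum_{(F_1,\dots,F_k)}q^{\comp(F_1\cup\dots\cup F_k)}.
\end{equation}
Each $\psi_r$ is additive, so the left side is reconstructible by (a).
The coefficient of $q$ on the right is $\con(A\to G)$.

2. For $Q_m$, apply Lemma~\ref{lem-subsets} to the inner sums and then to
the outer sum. For $T_m$, the bijection of Lemma~\ref{lem-tuples} matches
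the terms for $G$ with equal terms for $H$.

3. A connected spanning subgraph has at least $n-1$ edges, and at least
$n$ if it contains a cycle of length $r\geq3$. So no edge is used twice
in the tuples counted below, and
\begin{align*}
(n-1)!\,\tr(G)&=\con\bigl((2,\dots,2)\to G\bigr)
&&\text{($n-1$ twos)},\\
(n-r)!\,\uni(G,r)&=\con\bigl((r,2,\dots,2)\to G\bigr)
&&\text{($n-r$ twos)}.
\end{align*}

For $P$, expand the determinant over the permutations of $VG$, and group
the permutations by their sets of orbits; this is Sachs's expansion
\cite[Proposition 7.3]{biggs1993}. A fixed point contributes a factor
$\lambda$. A permutation cycle of length $r\geq2$ contributes
$(-1)^{r-1}(-1)^r=-1$ if it runs along edges of $G$, and $0$ otherwise.
So the cyclic permutations of a set $X$ contribute $w(G_X)$ in total,
where
\[
w(G_X)=\lambda,\quad -e(G_X),\quad -2\ham(G_X)
\qquad\text{for}\quad |X|=1,\quad |X|=2,\quad |X|\geq3,
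\]
respectively. Put $w(G_\emptyset)=0$. A partition of $VG$ into $q$ blocks
can be ordered in $q!$ ways, so
\begin{equation}
\label{eq-char}
P(G;\lambda)=\sum_{q=1}^n\frac1{q!}
\sum_{\kappa=(X_1,\dots,X_q)}\ \prod_{j=1}^q w(G_{X_j}).
\end{equation}
Since $w$ is reconstructible, so is $P$, by Lemma~\ref{lem-tuples}.
\end{proof}

\begin{thm}
\label{thm-rank}
The rank polynomial $R(G;x,y)$ is $\N$-matrix reconstructible.
\end{thm}

\begin{proof}
By (b),
\begin{equation}
\label{eq-rank}
\sum_\kappa(1+y)^{e(G^\kappa)}=\sum_{F\subseteq EG}y^{|F|}\,q^{\comp(F)},
\end{equation}
and the left side is reconstructible by (a). The coefficients on the
right are those of $R$, differently indexed.
\end{proof}

\noindent{\bf Remark.}
Unicyclic subgraphs that need not span are counted by
$\sum_X\uni(G_X,r)$, which is reconstructible too. We also recover
\cite[Lemma 3.14]{thatte2005}. The coefficient of $qy^k$ in
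(\ref{eq-rank}) is the number $s_k(G)$ of connected spanning subgraphs
with $k$ edges. Take $w(G_X)=\sum_k s_k(G_X)\,z_{|X|,k}$, with
indeterminates $z_{r,k}$, on the right side of (\ref{eq-char}). The
resulting reconstructible polynomial counts spanning subgraphs by the
numbers of vertices and edges in their components.

\section{Two inclusion--exclusion formulae}
\label{sec-formulae}

Thatte \cite[Section 6]{thatte2005} asked for a clearer way of counting
hamiltonian cycles from the $\N$-matrix. The degree argument of
Lemma~\ref{lem-cycles} gives a closed formula. Here $[y^n]$ extracts a
coefficient of a formal power series.

\begin{thm}
\label{thm-formula}
If $n\geq3$ and $\Lambda_I\cong G$, then
\[
\ham(G)=\sum_{j=1}^I(-1)^{n-v(\Lambda_j)}N_{Ij}\,
[y^n]\log\Ev(\Lambda_j;y).
\]
\end{thm}

\begin{proof}
By inclusion--exclusion,
$\sum_{Y\subseteq VG}(-1)^{n-|Y|}[y^n]\Ev(G_Y;y)^q$ counts the $q$-tuples
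of even sets whose sizes add up to $n$ and which together meet every
vertex. The total degree of each vertex in such a tuple is positive and
even, and so equals 2. The tuple is thus a 2-factor with one of $q$
colours assigned to each cycle, and the count is
$\sum_Fq^{\comp(F)}$ over the 2-factors $F$. Write
$\Ev^q=\exp(q\log\Ev)$ and compare the coefficients of $q$. Edgeless
subgraphs contribute $\log1=0$, and the others may be grouped by type.
\end{proof}

As an example, the triangular prism has
$\Ev=1+2y^3+3y^4+6y^5+4y^6$, so $[y^6]\log\Ev=2$. The coefficient is
$-\frac12$ for each proper induced subgraph containing a triangle, and
$0$ for the others. There are six such subgraphs on five vertices, six on
four and two on three. The formula gives $2+3-3+1=3$ hamiltonian cycles,
which is correct.

\medskip
Replacing even sets by closed walks gives a short proof of
\cite[Theorem 4.4]{thatte2005}. The \emph{complete polynomial deck}
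$\mathcal{PD}(G)$ is the multiset of the polynomials $P(G_Y;\lambda)$ for
$Y\subsetneq VG$. A graph is \emph{elementary} if each component is a
cycle or a single edge.

\begin{thm}
\label{thm-pd}
Let $n\geq3$. Then $\mathcal{PD}(G)$ determines the number of spanning
elementary subgraphs of each type other than the $n$-cycle. It determines
whether $G$ has a vertex of degree 1, and if so it determines
$P(G;\lambda)$.
\end{thm}

\begin{proof}
Let $W_r(G)$ be the number of closed walks of length $r$, which is the
$r$th power sum of the roots of $P(G;\lambda)$. The deck gives the
numbers $W_r(G_Y)$ for each proper $Y$. The identity
$P'(G;\lambda)=\sum_uP(G-u;\lambda)$ \cite[Note 2d]{biggs1993} gives all
coefficients of $P(G;\lambda)$ but the constant term. By Newton's
identities it gives $W_r(G)$ for $r<n$, and in particular the degrees
$\frac12(W_2(G)-W_2(G-u))$.

Let $a_1+\dots+a_k=n$ with all $a_i\geq2$. The sum
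\begin{equation}
\label{eq-walks}
\sum_{Y\subseteq VG}(-1)^{n-|Y|}\prod_{i=1}^kW_{a_i}(G_Y)
\end{equation}
counts the tuples of closed walks of lengths $a_1,\dots,a_k$ that
together visit every vertex. With only $n$ steps in all, they must run
round disjoint cycles. So (\ref{eq-walks}) is the number of spanning
elementary subgraphs with component orders $a_1,\dots,a_k$, multiplied by
a positive constant depending only on the $a_i$. If $k\geq2$, all its
terms are known. If $k=1$, the sum is $2n\ham(G)$, and its only unknown
term is $W_n(G)$. A vertex of degree 1 forces $\ham(G)=0$. This gives
$W_n(G)$, and Newton's identities give the constant term.
\end{proof}

The case $k=1$ of (\ref{eq-walks}) is the classical inclusion--exclusion
count of hamiltonian cycles; see Karp \cite{karp1982}.

\section{Problems and discussion}

The proof of Theorem~\ref{thm-pd} shows that, given $\mathcal{PD}(G)$,
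finding $P(G;\lambda)$ and finding $\ham(G)$ are the same problem. Our
method does not solve it. Equation~(\ref{eq-even}) needs the joint
distribution of $e(G_X)$ and $e(G-X)$. The $\N$-matrix supplies this
through Lemma~\ref{lem-tuples}, but the complete polynomial deck does not
say which of its members come from complementary sets.

After Lemma~\ref{lem-subsets}, the matrix is never used again in the
proofs of Theorems~\ref{thm-main} and~\ref{thm-rank}. They hold for any
equivalence relation on graphs, coarser than isomorphism or equal to it,
that satisfies the conclusion of that lemma. It would be interesting to
know which other conditions on the degrees of a spanning subgraph can be
detected, as evenness is, from this information alone.

\begin{thebibliography}{99}

\bibitem{biggs1993}
N.~Biggs, \emph{Algebraic Graph Theory}, second edition, Cambridge
University Press, 1993.

\bibitem{bh2013}
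A.~Bj\"orklund and T.~Husfeldt, The parity of directed Hamiltonian
cycles, arXiv:1301.7250.

\bibitem{bhkk2008}
A.~Bj\"orklund, T.~Husfeldt, P.~Kaski and M.~Koivisto, Computing the
Tutte polynomial in vertex-exponential time, arXiv:0711.2585.

\bibitem{fk1972}
C.~M. Fortuin and P.~W. Kasteleyn, On the random-cluster model I,
\emph{Physica} 57 (1972), 536--564.

\bibitem{hagos2000}
E.~M. Hagos, The characteristic polynomial of a graph is reconstructible
from the characteristic polynomials of its vertex-deleted subgraphs and
their complements, \emph{Electron. J. Combin.} 7 (2000), R12.

\bibitem{karp1982}
R.~M. Karp, Dynamic programming meets the principle of inclusion and
exclusion, \emph{Oper. Res. Lett.} 1 (1982), 49--51.

\bibitem{kelly1957}
P.~J. Kelly, A congruence theorem for trees, \emph{Pacific J. Math.} 7
(1957), 961--968.

\bibitem{kocay1981}
W.~L. Kocay, An extension of Kelly's lemma to spanning subgraphs,
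\emph{Congr. Numer.} 31 (1981), 109--120.

\bibitem{spier2025}
T.~J. Spier, Efficient reconstruction of the characteristic polynomial,
arXiv:2503.17853.

\bibitem{thatte2005}
B.~D. Thatte, Kocay's lemma, Whitney's theorem, and some polynomial
invariant reconstruction problems, \emph{Electron. J. Combin.} 12 (2005),
R63; arXiv:math/0507375. Statement numbers refer to the arXiv version.

\bibitem{thatte-posets}
B.~D. Thatte, Subgraph posets and graph reconstruction,
arXiv:math/0609574.

\bibitem{tutte1979}
W.~T. Tutte, All the king's horses, in \emph{Graph Theory and Related
Topics} (J.~A. Bondy and U.~S.~R. Murty, eds.), Academic Press, 1979.

\bibitem{vdw1941}
B.~L. van der Waerden, Die lange Reichweite der regelm\"assigen
Atomanordnung in Mischkristallen, \emph{Z. Physik} 118 (1941), 473--488.

\end{thebibliography}

\end{document}
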